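\documentclass[aps,prd,nofootinbib,floatfix,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\molecule}{CHDBrI$^+$}
\newcommand{\mk}{\left(\frac{m_X}{\rm keV}\right)^{2}}
\newcommand{\fmsq}{\,{\rm fm}^2}
\newcommand{\gcm}{\,{\rm g/cm^2}}

\begin{document}

\title{Constraining P Violating Nucleon Forces with Spin Rotation in Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light spin-1 boson with vector and axial couplings to nucleons mediates a parity violating force, and chiral molecules have been proposed as a probe of it at masses $m_X\lesssim{\rm keV}$.
The same force rotates the spin of a nucleon that crosses matter.
In this work, we obtain two new bounds on this rotation from published data.
First, we show that a rotation inside a thick proton polarimeter makes the measured proton form factor ratio depend on the beam energy.
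Jefferson Lab data then give $|g_V^pg_A^p|<6.9\times10^{-12}\,(m_X/{\rm keV})^2$, which at 1\,keV is $2\times10^4$ times stronger than the best previous direct bound.
Second, we extract a limit from neutron spin rotation in lead and tin that holds for a compound-nucleus background of any size.
For opposite proton and neutron couplings it reads $|g_Vg_A|<7.7\times10^{-15}\,(m_X/{\rm keV})^2$, beyond the reach projected for \molecule{} even at mHz accuracy.
This is seven times stronger than a recent bound from thorium, which, as we show, must itself be relaxed by a factor of at least $10^4$ at 1\,keV.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Within the Standard Model~(SM), parity violation~(PV) is confined to the weak interaction and hence to very short distances.
A PV force of longer range would be a clean sign of new physics.
Such a force arises whenever a light spin-1 boson has both vector and axial couplings~\cite{Dobrescu,Fadeev}, and it has been sought over many length scales, see~\cite{Cong,WuYan} for reviews.

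A boson that couples only to nucleons is among the hardest cases.
Baruch, Changala, Shagam and Soreq~\cite{Baruch} proposed to search for it by comparing the hyperfine spectra of the two enantiomers of \molecule.
For $m_X\lesssim{\rm keV}$ and an accuracy of 0.1\,Hz, they project a reach in $g_Vg_A$ between $1\times10^{-13}$ and $2\times10^{-12}$, depending on the isospin structure of the couplings.

Another probe is the rotation of a nucleon spin about its momentum in matter~\cite{Michel}.
Yan and Snow used neutron spin rotation in $^4$He to bound the new force~\cite{YanSnow}.
They noted that helium is blind to an isovector vector coupling, and suggested a dense target with a neutron excess.
Recently, Kurmangaliyeva \textit{et al.}~\cite{Kurm} updated the helium bound and obtained isovector sensitivity from neutron transmission through $^{232}$Th.
They set aside the measured spin rotations in heavy nuclei, where compound resonances amplify the SM effect.
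Neither work constrains the axial coupling of the proton.
At molecular ranges, its best direct bound still comes from the anapole moment of $^{133}$Cs~\cite{Dzuba}.

Here we address both the proton and the isovector couplings.
We point out that recoil polarimeters, which pass polarized protons through tens of ${\rm g/cm^2}$ of material, have already performed a proton spin rotation experiment.
To our knowledge, their data have not been used in this way before.
We also show that two heavy targets suffice for a confidence limit when the size of the SM background is unknown.
All numbers below follow analytically from published measurements.

Section~\ref{sec:forces} defines the model and collects the existing constraints.
Section~\ref{sec:rotation} derives the spin rotation and its signatures.
Section~\ref{sec:bounds} gives the bounds and compares them with the molecular projections, and Section~\ref{sec:conclusion} concludes.
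The Appendices treat the polarimeter response and the thorium bound.

\section{P-violating forces}
\label{sec:forces}

\subsection{Benchmark spin-1 model}

We take a boson $X_\mu$ of mass $m_X=1/\lambda$ with
\begin{align}
  \label{eq:L}
  \mathcal{L}_{\rm int}=X_\mu\sum_{\psi=p,n}\overline\psi\gamma^\mu
  \left(g_V^\psi+g_A^\psi\gamma_5\right)\psi\,.
\end{align}
We adopt the four scenarios of~\cite{Baruch}, in which $X$ couples
(a)~to protons alone,
(b)~to neutrons alone,
(c)~with $g^p_{V,A}=g^n_{V,A}$, and
(d)~with $g^p_{V,A}=-g^n_{V,A}$.
A nucleus carries the vector charge $Q_V=Zg_V^p+Ng_V^n$.
A projectile $\psi$ in a target $T$ is sensitive to
\begin{align}
  \label{eq:G}
  G^\psi_T\equiv g_A^\psi\,\frac{Zg_V^p+Ng_V^n}{Z+N}\,\lambda^2\,,
\end{align}
where $Z$ and $N$ are averaged over the target.
Since $\lambda^2=3.89\times10^{10}\fmsq$ at 1\,keV, $G=1\fmsq$ corresponds to a coupling product of $2.57\times10^{-11}(m_X/{\rm keV})^2$.
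We work in the range $1\,{\rm meV}\lesssim m_X\lesssim200\,{\rm keV}$, where $\lambda$ is much larger than a nucleus and much smaller than the targets.

\subsection{Existing constraints}
\label{sec:existing}

We call a bound direct if it comes from a PV observable linear in $g_Vg_A$.
For protons, the Cs anapole moment gives~\cite{Dzuba}
\begin{align}
  \label{eq:Cs}
  \left|g_A^p\,(55g_V^p+78g_V^n)/133\right|<6.0\times10^{-8}
\end{align}
throughout our mass range, or $1.5\times10^{-7}$ in scenario~(a).
For neutrons, Ref.~\cite{Kurm} quotes
\begin{align}
  \label{eq:Kurm}
  |G^n_{\rm He}|&<5.0\times10^{-5}\fmsq\,,\nonumber\\
  |G^n_{\rm Th}|&<4.7\times10^{-4}\fmsq\,.
\end{align}
In Appendix~\ref{app:Th} we show that the second line holds only for $\lambda$ below a few hundred fm, and weakens by a factor of at least $10^4$ at $m_X=1\,{\rm keV}$.

Indirect bounds multiply separate limits on $g_V$ and $g_A$ from P-even observables.
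For scenario~(a), the HD limits collected in~\cite{Baruch} give $2\times10^{-14}$ at $m_X\ll{\rm keV}$.
Stellar cooling~\cite{Hardy} and emission of the longitudinal mode~\cite{Dror} give further strong constraints under additional assumptions.
Our claims of improvement refer to direct bounds and to the projections of~\cite{Baruch}.

\section{Spin rotation in unpolarized matter}
\label{sec:rotation}

\subsection{The effective Hamiltonian}

Unpolarized nuclei at rest at positions $\vec r_a$ source only the time component of $X_\mu$.
A nucleon moving among them has the Dirac Hamiltonian
\begin{align}
  H&=\vec\alpha\cdot\vec p+\beta M+U(\vec r\,)+b(\vec r\,)\gamma_5\,,\nonumber\\
  b(\vec r\,)&=g_A^\psi\sum_aQ_V^a\,
  \frac{e^{-m_X|\vec r-\vec r_a|}}{4\pi|\vec r-\vec r_a|}\,,
\end{align}
where $U$ contains the spin-independent potentials.
A GeV proton follows an eikonal path, which we take along $z$.
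Using $\gamma_5=\alpha_z\Sigma_z$, the Hamiltonian along this path is
\begin{align}
  H=\alpha_z\left(p_z+b\,\Sigma_z\right)+\beta M+U\,.
\end{align}
The spin matrix $\Sigma_z$ commutes with $\alpha_z$ and $\beta$.
Thus, each solution is the $b=0$ solution multiplied by $\exp(-i\Sigma_z\int b\,dz)$.
This is a rotation of the spin about the momentum by
\begin{align}
  \varphi=2\int b\,dz\,.
\end{align}
The angle does not depend on the velocity, so it is unaffected by energy loss.

In an amorphous or polycrystalline target the impact parameters are uniformly distributed, and $b$ may be replaced by its volume average.
The Yukawa function integrates to $\lambda^2$, which gives
\begin{align}
  \label{eq:rot}
  \frac{d\varphi}{dz}=2\,n\,G^\psi_T\,,
\end{align}
with $n$ the number density of nucleons.
For slow neutrons the same formula is known from the forward scattering amplitude~\cite{YanSnow,Kurm}.\footnote{The potential in~\cite{YanSnow} is normalized to twice the one that follows from Eq.~\eqref{eq:L}. Our Eq.~\eqref{eq:rot} agrees in magnitude with Eq.~(19) of~\cite{Kurm}.}
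The derivation above extends it to relativistic charged particles.
The corrections are small and are estimated in Appendix~\ref{app:pol}.

\subsection{Effect in a proton polarimeter}
\label{sec:FPP}

In elastic scattering of longitudinally polarized electrons, the recoil proton acquires a transverse polarization $P_t$ and a longitudinal polarization $P_\ell$.
Experiments report
\begin{align}
  \label{eq:R}
  R=-K\,\frac{P_t}{P_\ell}\,,\qquad
  K=\mu_p\sqrt{\frac{\tau(1+\epsilon)}{2\epsilon}}\,,
\end{align}
where $\mu_p=2.793$, $\tau=Q^2/4M^2$ and $\epsilon$ is the virtual photon polarization~\cite{Meziane}.
For one-photon exchange $R=\mu_pG_E/G_M$, which depends on $Q^2$ but not on $\epsilon$.

A spectrometer precesses the spin by an angle $\chi$ about the direction of $P_t$.
The proton then enters a thick analyzer with transverse components $P_t$ and $P_\ell\sin\chi$.
It scatters there, and the phase of the azimuthal distribution measures the angle $\delta$ defined by
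\begin{align}
  \tan\delta=-\frac{P_t}{P_\ell\sin\chi}=\frac{R}{K\sin\chi}\,.
\end{align}

Before it scatters, the proton crosses a mass column $t$.
By Eq.~\eqref{eq:rot}, its spin turns by $\kappa t$, where $\kappa=2G^p_Tn/\rho$ and $\rho$ is the mass density.
Summing over events multiplies the complex asymmetry by $\langle e^{i\kappa t}\rangle$, where each event is weighted by its analyzing power.
For small angles the measured phase therefore shifts by
\begin{align}
  \label{eq:phibar}
  \bar\varphi=\kappa\,\bar t\,,\qquad \bar t\equiv\langle t\rangle\,,
\end{align}
up to a sign convention that plays no role below.
The true ratio is $K\sin\chi\,\tan(\delta^{\rm obs}-\bar\varphi)$, that is
\begin{align}
  \label{eq:shift}
  R^{\rm true}&=R^{\rm obs}-c\,\bar\varphi+\mathcal{O}(\bar\varphi^2)\,,\nonumber\\
  c&=K\sin\chi+\frac{(R^{\rm obs})^2}{K\sin\chi}\,.
\end{align}

A single measurement cannot separate $\bar\varphi$ from the unknown form factors.
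However, if the beam energy is varied at fixed $Q^2$, the proton momentum stays the same, and so do $\chi$, $\bar t$ and $G_E/G_M$.
The factor $K$ changes.
The new force thus produces an apparent $\epsilon$ dependence of $R$, which can be tested without knowing the form factors, the beam polarization or the analyzing power.

\subsection{Effect in heavy nuclei}
\label{sec:heavy}

For neutrons we write
\begin{align}
  \label{eq:iso}
  G^n_T=G_0+\eta_TG_1\,,\quad
  G_{0,1}=\tfrac12\,g_A^n\left(g_V^n\pm g_V^p\right)\lambda^2\,,
\end{align}
with $\eta_T=(N-Z)/(N+Z)$.
Access to $G_1$ requires a neutron excess, and so in practice a heavy nucleus.
The measured rotation, converted with Eq.~\eqref{eq:rot}, is then
\begin{align}
  \label{eq:model}
  \widehat G_T=\mu_T+s_T\,,\qquad \mu_T=G^n_T+G_T^{\rm pot}\,.
\end{align}
Here $G_T^{\rm pot}$ is the SM contribution from potential scattering.
It is of order $G_F=4.5\times10^{-7}\fmsq$, and we allow $|G_T^{\rm pot}|\le10^{-6}\fmsq$.
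The term $s_T$ is the experimental error plus the SM contribution from the mixing of compound resonances~\cite{Sushkov}, which cannot be calculated for a given nucleus.

In the statistical theory of compound nuclei the weak matrix elements are Gaussian variables of zero mean~\cite{Mitchell}, and the rotation is linear in them.
We use only the following consequence.
The $s_T$ of different nuclei are independent, and each has a probability density that is even and does not increase with $|s_T|$.
We assume nothing about the widths of these distributions.

Under this assumption, for any $k\ge1$,
\begin{align}
  \label{eq:lemma}
  {\rm Prob}\left(|\widehat G_T|\le|\mu_T|/k\right)\le\frac{1}{k+1}\,.
\end{align}
To see this, take $\mu_T>0$.
The event requires $-s_T\in[u,v]$, with $u=\mu_T(1-1/k)$ and $v=\mu_T(1+1/k)$.
The interval $[0,v]$ has probability at most $1/2$, and the density does not increase on it.
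Its upper part $[u,v]$ therefore has probability at most $(v-u)/2v=1/(k+1)$.
Inequalities of this type underlie the known confidence intervals based on a single observation~\cite{Blachman,Edelman}.

For two independent targets, both events occur with probability at most $(k+1)^{-2}$.
This equals 5\% for $k=\sqrt{20}-1=3.47$.
Hence, with at least 95\% confidence,
\begin{align}
  \label{eq:two}
  |\mu_T|<3.47\,|\widehat G_T|\quad\text{for at least one of the two.}
\end{align}
The possibility that the SM cancels the new force is included in this confidence level.

\section{Bounds from existing data}
\label{sec:bounds}

\subsection{Proton bound}
\label{sec:proton}

\begin{table}
\begin{tabular}{cccccc}
\hline
$i$ & $Q^2$/GeV$^2$ & $\epsilon$ & $R^{\rm obs}$ & $K$ & $c$\\
\hline
1 & 2.493 & 0.152 & 0.696(9)(6)  & 4.574 & 4.450\\
2 & 2.490 & 0.635 & 0.688(11)(1) & 2.665 & 2.714\\
3 & 2.490 & 0.785 & 0.692(11)(0) & 2.504 & 2.576\\
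\hline
\end{tabular}
\caption{The data of~\cite{Meziane}, with statistical and point-to-point systematic errors, and the coefficients of Eqs.~\eqref{eq:R} and~\eqref{eq:shift} for $\chi=108.5^\circ$~\cite{Puckett}.}
\label{tab:gep}
\end{table}

The GEp-2$\gamma$ experiment at Jefferson Lab measured $R$ at three values of $\epsilon$, using protons of 2.07\,GeV momentum and two CH$_2$ analyzers, each 55\,cm thick~\cite{Meziane}.
The results are listed in Tab.~\ref{tab:gep}.
In this data set the acceptances of the three settings were matched, as our method requires.
It was later superseded by an analysis of the full acceptance, which has smaller errors and also finds no significant $\epsilon$ dependence~\cite{Puckett}.
We keep the matched data with their larger errors.

For any quantity $f$, let $\Delta f=f_1-(f_2+f_3)/2$.
The standard radiative corrections add 0.0011 to $\Delta R^{\rm obs}$~\cite{Meziane}.
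Including them, and adding the errors in quadrature, we have
\begin{align}
  \Delta R^{\rm obs}=0.0071\pm0.0133\,,\qquad \Delta c=1.80\,.
\end{align}
We lower $\Delta c$ to 1.71 to account for the finite acceptance, see Appendix~\ref{app:pol}.
Equation~\eqref{eq:shift} gives
\begin{align}
  \bar\varphi=\frac{\Delta R^{\rm obs}-\Delta R^{\rm true}}{\Delta c}\,.
\end{align}

In the SM, $\Delta R^{\rm true}$ comes from two-photon exchange.
This is a relative $\mathcal{O}(\alpha)$ correction to $R$, for which models give up to a few percent, of either sign~\cite{Meziane,Afanasev}.
We assume $|\Delta R^{\rm true}|\le\delta_{2\gamma}=0.03$ and add this allowance linearly.
At 95\% confidence,
\begin{align}
  \label{eq:philimit}
  |\bar\varphi|<\frac{0.0071+1.96\times0.0133+\delta_{2\gamma}}{1.71}=0.037\,.
\end{align}

For CH$_2$, $n/\rho=6.01\times10^{23}\,{\rm g}^{-1}$.
In Appendix~\ref{app:pol} we obtain the conservative value $\bar t\ge20\gcm$.
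Equation~\eqref{eq:phibar} then yields
\begin{align}
  \label{eq:Gp}
  |G^p_{\rm CH_2}|<\left(0.081+2.43\,\delta_{2\gamma}\right){\rm fm}^2=0.154\fmsq\,,
\end{align}
or equivalently
\begin{align}
  \label{eq:pbound}
  \left|g_A^p\left(g_V^p+\tfrac34g_V^n\right)\right|<6.9\times10^{-12}\mk .
\end{align}
The result depends only mildly on the two-photon allowance.
Dropping it gives $3.6\times10^{-12}$, while enlarging it tenfold weakens Eq.~\eqref{eq:pbound} by a factor of five.
The SM weak rotation, $G\sim G_F$, is five orders of magnitude below Eq.~\eqref{eq:Gp}.

\subsection{Neutron bound}
\label{sec:neutron}

\begin{table}
\begin{tabular}{lcccc}
\hline
$T$ & $|d\varphi/dz|$ & $n$ & $\eta_T$ & $|\widehat G_T|$\\
 & $[10^{-6}\,{\rm rad/cm}]$ & $[10^{24}\,{\rm cm}^{-3}]$ & & $[10^{-5}\fmsq]$\\
\hline
$^4$He     & 0.0021(88) & 0.0752 & 0     & 0.14(58)\\
$^{124}$Sn & 0.48(1.49) & 4.59   & 0.194 & 0.52(1.62)\\
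Pb         & 2.43(30)   & 6.84   & 0.209 & 1.78(22)\\
\hline
\end{tabular}
\caption{Neutron spin rotation in $^4$He~\cite{Swanson}, $^{124}$Sn~\cite{Forte} and natural lead. The lead entry is the weighted mean of $2.24\pm0.33$~\cite{Heckel} and $3.53\pm0.79$~\cite{Bolotsky}.}
\label{tab:n}
\end{table}

The data we use are given in Tab.~\ref{tab:n}.
Rotations have also been measured in targets containing $^{117}$Sn, $^{139}$La or $^{81}$Br.
We leave these out on spectroscopic grounds, since each of these nuclides has a $p$-wave resonance below 2\,eV with a large known PV effect~\cite{Mitchell}.

Helium fixes the isoscalar coupling.
Its SM rotation is estimated at up to $4\times10^{-7}\,$rad/m~\cite{Kurm}.
Adding this linearly to the 95\% experimental limit gives
\begin{align}
  \label{eq:G0}
  |G_0|<1.55\times10^{-5}\fmsq\,.
\end{align}
This is the bound of~\cite{YanSnow,Kurm}, and we do not count it as new.\footnote{We recover the weaker value in Eq.~\eqref{eq:Kurm} if we omit the SM allowance and insert the density of helium atoms, rather than of nucleons, in Eq.~\eqref{eq:rot}.}

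Next we apply Eq.~\eqref{eq:two} to lead and tin.
Including the allowance for $G_T^{\rm pot}$, at least one of
\begin{align}
  \label{eq:either}
  |G^n_{\rm Pb}|&<6.3\times10^{-5}\fmsq\,,\nonumber\\
  |G^n_{\rm Sn}|&<1.9\times10^{-5}\fmsq
\end{align}
holds at 95\% confidence.
We must keep the weaker alternative, which in every case below is lead.
In scenario~(d), $G_0=0$ and $|G_1|<3.0\times10^{-4}\fmsq$, so that
\begin{align}
  \label{eq:dbound}
  |g_Vg_A|<7.7\times10^{-15}\mk .
\end{align}
Under the common, stronger assumption that the SM does not cancel the signal, lead alone gives $|G^n_{\rm Pb}|<2.2\times10^{-5}\fmsq$.
The coefficient in Eq.~\eqref{eq:dbound} would then be $2.7\times10^{-15}$.

For arbitrary couplings, Eq.~\eqref{eq:iso} implies $|G_0\pm G_1|\le[\,|G^n_T|+(1\mp\eta_T)|G_0|\,]/\eta_T$.
Combining Eqs.~\eqref{eq:G0} and~\eqref{eq:either}, we find at a joint confidence of at least 90\%
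\begin{align}
  |g_A^ng_V^n|\,\lambda^2&<3.6\times10^{-4}\fmsq\,,\nonumber\\
  |g_A^ng_V^p|\,\lambda^2&<3.9\times10^{-4}\fmsq\,.
\end{align}
The same inversion with helium and thorium gave $2.3\times10^{-3}\fmsq$ and $2.4\times10^{-3}\fmsq$~\cite{Kurm}.

\subsection{Comparison with chiral molecules}

\begin{table*}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}l@{\qquad}l}
\hline
Scenario & \molecule, 0.1\,Hz & \molecule, 1\,mHz & Previous direct bound & This work\\
\hline
(a) protons  & $4.8\times10^{-13}$ & $4.8\times10^{-15}$ & $1.5\times10^{-7}$ (Cs)  & $6.9\times10^{-12}$ (CH$_2$)\\
(b) neutrons & $3.4\times10^{-13}$ & $3.4\times10^{-15}$ & $2.6\times10^{-15}$ (He) & $[8.0\times10^{-16}]$ (He)\\
(c) equal    & $1.0\times10^{-13}$ & $1.0\times10^{-15}$ & $1.3\times10^{-15}$ (He) & $[4.0\times10^{-16}]$ (He)\\
(d) opposite & $2.0\times10^{-12}$ & $2.0\times10^{-14}$ & $5.4\times10^{-14}$ (Th, as quoted) & $7.7\times10^{-15}$ (Pb, Sn)\\
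             &                     &                     & $\gtrsim5\times10^{-10}$ (Th, Appendix~\ref{app:Th}) & \\
\hline
\end{tabular}
\caption{Upper limits on $|g_Vg_A|$. The molecular columns are the low-mass projections of~\cite{Baruch}. The last two columns are evaluated at $m_X=1\,$keV, and our bounds scale as $m_X^2$. Entries in square brackets are re-evaluations of the known helium bound.}
\label{tab:summary}
\end{table*}

Table~\ref{tab:summary} summarizes the four scenarios.
The molecular signal is proportional to $F=(1+m_Xr)e^{-m_Xr}$, with $r=2.75\,$\AA{} for the dominant hydrogen-iodine pair~\cite{Baruch}.
The ratio of one of our bounds to the molecular reach is thus the ratio of the table entries times $(m_X/{\rm keV})^2F$.
This factor peaks at $m_Xr=1+\sqrt3$, where it equals 0.93.

For~(d), our bound is therefore stronger than the 0.1\,Hz projection by a factor of at least 270, and stronger than the 1\,mHz projection, at every mass in our range.
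It improves on the quoted thorium bound by a factor of seven, and on the corrected one by more than $6\times10^4$ at 1\,keV.
For~(b) and~(c), helium already covers the projected region.

For~(a), Eq.~\eqref{eq:pbound} improves on cesium for $m_X<140\,$keV, by a factor of $2\times10^4\,({\rm keV}/m_X)^2$.
It surpasses the 0.1\,Hz projection below 260\,eV and the 1\,mHz projection below 26\,eV, but not at higher masses.
It passes the indirect HD product only below about 50\,eV.
Short-range force searches strengthen the indirect limit at such masses, so we do not claim to improve on it.

A dedicated proton measurement could go much further.
For a beam polarization $P$ and analyzing power $A_y$, each event carries a Fisher information $(PA_y)^2/2$ on the phase.
Sharing $N_{\rm ev}$ events equally between runs with and without an absorber gives $\sigma_\varphi=\sqrt{8/N_{\rm ev}}/(PA_y)$.
With $100\gcm$ of CH$_2$, $PA_y=0.12$ and $N_{\rm ev}=10^{13}$, the 95\% reach in~(a) is $6\times10^{-16}(m_X/{\rm keV})^2$, beyond the 1\,mHz projection.
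This is a statistical estimate only, and we have not studied systematic effects at the required $10^{-5}\,$rad.

\section{Conclusion}
\label{sec:conclusion}

We have derived two direct bounds on a PV spin-1 force between nucleons.
The proton bound, Eq.~\eqref{eq:pbound}, follows from the $\epsilon$ independence of the measured form factor ratio.
It relies on an allowance for two-photon exchange and on a conservative estimate of the scattering depth.
The isovector bound, Eq.~\eqref{eq:dbound}, follows from spin rotation in lead and tin, and relies on the statistical description of compound nuclei.
Together with the helium result, it excludes the region projected for \molecule{} in all three scenarios with a neutron coupling.
Chiral molecules would still improve the direct bound for a boson of keV mass that couples only to protons.
The time reversal violating force studied in~\cite{Baruch} is not constrained by our analysis.

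The proton bound can be sharpened with data already recorded.
Protons that scatter in the second GEp-2$\gamma$ analyzer have crossed about $50\gcm$ more material than those that scatter in the first.
The phase difference between the two samples measures $\kappa$ with no dependence on two-photon exchange.

\appendix

\section{Polarimeter response}
\label{app:pol}

\textit{Mean depth.}
For a polyethylene density of at least $0.89\,{\rm g/cm^3}$, one block has thickness $T\ge49\gcm$.
Total cross sections of about 380\,mb on carbon and 47\,mb on hydrogen give an attenuation length $\Lambda\simeq49\gcm$.
Events in the first block have the weight $e^{-t/\Lambda}h(t)$.
Here $h$ is the product of the probability that the scattered proton leaves the block, the acceptance of the chambers behind it, and the analyzing power.
The first two grow toward the exit, and the third grows as the proton slows down~\cite{Azhgirey}.
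We therefore take $h$ to be non-decreasing.
Its covariance with $t$ is then non-negative, so a constant $h$ gives the smallest mean,
\begin{align}
  \bar t\ge\Lambda-\frac{T}{e^{T/\Lambda}-1}=20.5\gcm\,.
\end{align}
Events in the second block have $t>T$ and can only raise $\bar t$, as does the detector material ahead of the analyzers.

\textit{Finite acceptance.}
Let $S$ be the $2\times2$ matrix that maps $\bm P=(P_t,P_\ell)$ to the transverse polarization at the analyzer for a given event, and let $J$ generate rotations in the plane.
For small asymmetries, the likelihood fit is a linear least-squares fit.
In the presence of a rotation it returns
\begin{align}
  \bm P^{\rm obs}&=\langle S^TS\rangle^{-1}\langle S^T(1+\bar\varphi J)S\rangle\bm P\nonumber\\
  &=\bm P+\bar\varphi\,\langle\det S\rangle\langle S^TS\rangle^{-1}J\bm P\,,
\end{align}
where we used $S^TJS=J\det S$.
For $S={\rm diag}(1,\sin\chi)$, this replaces the coefficient in Eq.~\eqref{eq:shift} by
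\begin{align}
  c=\langle\sin\chi\rangle\left[K+\frac{R^2}{K\langle\sin^2\chi\rangle}\right].
\end{align}
We take $\chi$ uniform within $\pm0.45\,$rad of its central value.
This corresponds to $\pm0.1\,$rad in the bend angle, compared with a vertical acceptance of $\pm0.07\,$rad~\cite{Supplement}, and gives $\Delta c=1.74$.
Precession in the quadrupoles, of order 0.1\,rad, averages out at first order and enters at about 1\%.
We use $\Delta c=1.71$.
The uncertainty of the mean spin transport is part of the systematic errors in Tab.~\ref{tab:gep}.

\textit{Large angles.}
The ratio $R$ fixes $\bar\varphi$ only modulo $\pi$.
A mean rotation of $\pi$ or more would be spread over several radians by the distribution of depths.
The effective analyzing power would then vary strongly with the analyzer thickness, which is not observed for CH$_2$~\cite{Azhgirey}.
Only the small-angle solution remains.
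For it, the quadratic term in Eq.~\eqref{eq:shift} changes $\Delta R$ by less than $10^{-4}$.

\textit{Granularity.}
A nucleus at impact parameter $r_\perp$ rotates the spin by $g_A^pQ_VK_0(m_Xr_\perp)/\pi$, where $K_0$ is the modified Bessel function.
The integrals $\int d^2r_\perp K_0=2\pi\lambda^2$ and $\int d^2r_\perp K_0^2=\pi\lambda^2$ reproduce Eq.~\eqref{eq:rot} and give, for uncorrelated nuclei, the negligible variance $|g_A^pQ_V\varphi|/2\pi$.
Impact parameters below 5\,fm, which lead to nuclear collisions, supply less than $10^{-4}$ of the mean in our mass range.

\textit{Other rotations.}
By reflection symmetry, P-conserving interactions in an achiral, unpolarized medium produce no mean rotation about the beam axis.
Multiple Coulomb scattering tilts the path by about 10\,mrad and changes $\bar\varphi$ only at second order in this angle.
A longitudinal stray field of $10^{-4}\,$T over 1\,m contributes $4\times10^{-5}\,$rad, far below Eq.~\eqref{eq:philimit}.

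\section{Range of the thorium bound}
\label{app:Th}

The thorium bound of~\cite{Kurm} uses the helicity dependence of the total cross section for neutrons of 30--300\,eV.
Away from resonances, and to first order in the coherent scattering length $b_c$ and in the new force, the amplitude for $\vec p\to\vec p\,'$ is
\begin{align}
  f=-b_c-\frac{g_A^nQ_V}{4\pi}\,
  \frac{\vec\sigma\cdot(\vec p+\vec p\,')}{|\vec p-\vec p\,'|^2+m_X^2}\,.
\end{align}
Summing over final spins and integrating the interference term over angles gives
\begin{align}
  \sigma_+-\sigma_-=4\,b_c\,g_A^nQ_V\,p\,\lambda_{\rm eff}^2\,,
\end{align}
where
\begin{align}
  \lambda_{\rm eff}^2&=\frac12\int_{-1}^1\frac{(1+x)\,dx}{2p^2(1-x)+m_X^2}\nonumber\\
  &=\frac{1}{2p^2}\left[\left(1+\frac{m_X^2}{4p^2}\right)
  \ln\left(1+\frac{4p^2}{m_X^2}\right)-1\right].
\end{align}
For $p\lambda\ll1$ we have $\lambda_{\rm eff}=\lambda$, and we recover the expression used in~\cite{Kurm}.
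For $p\lambda\gg1$ the asymmetry grows only logarithmically with $\lambda$.
The forward amplitude still grows as $\lambda^2$, but through high partial waves that do not interfere with the nuclear $s$ wave.
These waves rotate the spin without changing the transmission.

The largest $\lambda_{\rm eff}$ in the measured band occurs at 30\,eV, where $p=237\,$keV.
For $m_X=1\,$keV this gives $\lambda_{\rm eff}^2/\lambda^2=1.0\times10^{-4}$.
With $\eta_{\rm Th}=0.224$, the thorium data therefore constrain scenario~(d) at this mass to no better than $5\times10^{-10}$.
The bounds from spin rotation, including the helium bound of~\cite{YanSnow,Kurm}, are not affected.

\end{document}
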